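# Semistable families of curves over $\mathbb P^1$ with five singular fibres: the sharp genus bound and finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tan's conjecture that a non-isotrivial semistable family of curves of large genus over $\mathbb P^1$ has at least six singular fibres. This holds for $g\ge 10$, and there is exactly one exception in genus $9$. Over all genera $g\ge2$ there are only finitely many semistable families with five singular fibres, and their total spaces are rational.

## 1. Introduction

We work over $\mathbb C$. Let $f:X\to\mathbb P^1$ be a non-isotrivial, relatively minimal, semistable fibration of genus $g$ with $s$ singular fibres. Beauville proved that $s\ge4$ [B1] and found the six elliptic families with $s=4$ [B2]. Tan proved that $s\ge5$ if $g\ge2$ [T].

Call $f$ a *five-fibre family* if $g\ge2$ and $s=5$. Tan, Tu and Zamora [TTZ] posed the problem of classifying these families. Tan's conjecture (see [LTXZ, §1], [LXZ]) says that their genus is bounded.

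The following was known about five-fibre families. Here $F$ denotes a fibre.

- The surface $X$ is birationally ruled [TTZ]. Restrictions on its irregularity were obtained in [LXZ].
- If $(K_X+F)^2>0$, then $X$ is rational and $g\le17$ [CZ]. Castañeda-Salazar, Mendes Lopes and Zamora improved this to $g\le11$ [CMZ].
- These bounds do not cover the case $(K_X+F)^2=0$, which contains all possible hyperelliptic and irregular examples of large genus.
- Examples exist for $g=2,3$ (see [T], [LTXZ]) and for $g=6$, the Wiman–Edge pencil [DFL]. The last is the only non-hyperelliptic example with $g\ge4$ recorded in [CMZ].

The conjecture of [TTZ] that $s\ge7$ for surfaces of general type was proved in [LTZ] and extended to Kodaira dimension one in [HLZ].

**Main Theorem.**

1. *The total space of every five-fibre family is rational.*
2. *Every five-fibre family has $g\le9$. If its general fibre is hyperelliptic, then $g\le6$.*
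3. *Up to isomorphism there is exactly one five-fibre family of genus $9$. It is given by the pencil on $\mathbb P^1\times\mathbb P^1$*
$$\varphi(x)=t\,\varphi(z),\qquad \varphi(x)=\frac{x^4+2\sqrt{-3}\,x^2+1}{x^4-2\sqrt{-3}\,x^2+1}.\tag{1}$$
4. *Up to isomorphism there are only finitely many five-fibre families.*
5. *Five-fibre families exist for $g=2,3,4,5,6,9$.*

Isomorphisms are allowed to act on the base. In particular **$g\ge10$ implies $s\ge6$, and $10$ is optimal.** We do not decide whether genus $7$ or $8$ occurs, and we do not list the families of smaller genus.

The main new argument treats the case $(K_X+F)^2=0$, where $X$ is birationally a double cover. We show that the branch curve satisfies a first-order differential equation whose degree does not depend on $g$. Bogomolov–Sommese vanishing on an auxiliary surface then bounds the degree of the branch curve. The use of symmetric differentials was suggested by Vojta's work on Büchi's problem [V].

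When $(K_X+F)^2>0$, we refine the method of [T] and [CMZ] by giving different orbifold weights to different components of a fibre.

## 2. Notation and quoted results

Let $f$ be a five-fibre family, with set of singular values $S$. Put
$$h=g-1,\quad q=q(X),\quad A=K_X+F,\quad a=A^2,\quad K_f=A+F.$$
Then $K_f^2=a+4h$ and $K_X\cdot A=a-2h$.

Let $X^\#$ be the stable model, obtained by contracting the $(-2)$-curves in the fibres. The divisor $K_f$ is ample on $X^\#$ [A].

We use the following results.

**(R1)** [T] A non-isotrivial semistable fibration of genus $g\ge2$ over a curve of genus $b$, with $s>0$ singular fibres, satisfies $K_f^2<(2g-2)(2b-2+s)$. If $b=0$, then $s\ge5$.

**(R2)** [TTZ, Theorems 0.1 and 2.1 and their proofs] The surface $X$ is birationally ruled and $A$ is nef. If $a=0$, there is a fibration $X\to C$ whose general fibre $\Phi$ is rational, with $A\cdot\Phi=0$ and $F\cdot\Phi=2$.

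**(R3)** Bogomolov–Sommese vanishing [GKKP, Theorem 7.2]. Let $(Z,D)$ be a projective log canonical (lc) surface pair with $D$ reduced. Let $M$ be a $\mathbb Q$-Cartier Weil divisor. If $\mathcal O_Z(M)$ embeds in the sheaf $\Omega_Z^{[1]}(\log D)$ of reflexive logarithmic forms, then $M$ is not big.

**(R4)** The orbifold Miyaoka–Yau inequality [M], [L]. Let $(Z,D)$ be a projective lc surface pair with coefficients of the form $1-1/e$, where $e\in\mathbb N\cup\{\infty\}$. If $K_Z+D$ is nef and big, then $(K_Z+D)^2\le3e_{\rm orb}(Z,D)$. Here $e_{\rm orb}$ is the Euler characteristic in which each point is weighted by the inverse of the order of its local orbifold fundamental group.

**(R5)** Inversion of adjunction [K], in two special cases. A nodal Cartier divisor on a surface with Du Val singularities gives an lc pair. If $B$ is a smooth curve on a smooth surface $Z$ and $\Delta\ge0$ satisfies $(B\cdot\Delta)_p\le1$, then $(Z,B+\Delta)$ is lc at $p\in B$.

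## 3. The case $a=0$

**Theorem 3.1.** *If $a=0$, then $C\cong\mathbb P^1$ and $g\le6$.*

By (R2) and the Hodge index theorem, $A\equiv h\Phi$. Thus $K_f\equiv F+h\Phi$, and the two fibrations define a finite double cover
$$X^\#\to Q=\mathbb P^1\times C.$$
We write $t$ for local coordinates on $\mathbb P^1$ and $x$ for local coordinates on $C$. On $Q$, call the curves $t=\text{const}$ *fibres* and the curves $x=\text{const}$ *lines*.

The branch curve $B$ is reduced. It has degree $2$ over $C$ and degree $d=2g+2-4g(C)$ over $\mathbb P^1$. Since the fibres of $X^\#$ are nodal, $B$ contains no fibre and meets each fibre with local multiplicities at most $2$. It is transversal to the fibres over $\mathbb P^1\setminus S$.

Let $B_0$ be the union of the components of $B$ that are not lines. It is a finite double cover of $C$. Let $d_0>0$ be its degree over $\mathbb P^1$.

### 3.1. A differential equation for the branch curve

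Let $P\in H^0(\mathcal O_{\mathbb P^1}(5))$ have divisor $S$. The slope $x'=dx/dt$ of $B$ is a rational section of $(\mathcal O(-2)\boxtimes T_C)|_B$.

**Lemma 3.2.** *The sections $Px'$ and $Px'^2$ are regular on $B$. There is a nonzero $\xi\in H^0(Q,\mathcal O(1)\boxtimes T_C^{\otimes2})$ such that*
$$P\,x'^2=\xi\quad\text{on }B.$$

*Proof.* Regularity is clear where $B$ is transversal to the fibre. At any other point, choose centred coordinates and a trivialization with $P=t$. By Weierstrass preparation, $B$ has equation
$$y^2=\beta(t),\qquad y=x-\alpha(t),\qquad m:=\operatorname{ord}\beta\ge1.\tag{2}$$
The function $\mu=t\beta'/(2\beta)$ is holomorphic, with $\mu(0)=m/2$. On $B$ we have $ty'=\mu y$. Hence
$$tx'=t\alpha'+\mu y,\qquad tx'^2=t\alpha'^2+2\mu\alpha'y+\mu^2\beta/t.\tag{3}$$
Both expressions are regular.

The kernel of the restriction of $\mathcal O(1)\boxtimes T_C^{\otimes2}$ to $B$ has the form $\mathcal O(-1)\boxtimes\mathcal N$. It has no cohomology, so $Px'^2$ extends to $Q$. The extension is nonzero because $x$ is nonconstant on the components of $B_0$. ∎

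Since $\xi$ has degree one in $t$, we can write
$$\operatorname{div}\xi=\mathbb P^1\times U+\Gamma.$$
Here $U$ is an effective divisor on $C$, and $\Gamma$ is the graph of a map $C\to\mathbb P^1$ of some degree $k\ge0$. We have
$$\deg U+k=4-4g(C).\tag{4}$$

We record the local behaviour of $\xi$. At a point (2) with $m=1$, formula (3) gives $\xi\ne0$.

Let $p$ be a singular point of $B_0$. Then $B=B_0$ near $p$, with equation (2) and $m=m_p\ge2$. Let $\lambda=\alpha'(0)$, and let $\beta_2$ be the coefficient of $t^2$ in $\beta$. The line through $p$ meets $B_0$ with multiplicity exactly $2$, so $\lambda^2\ne\beta_2$. By (3), $\xi$ vanishes at $p$ and has linear part
$$m\lambda\,x+\bigl(\beta_2-(m-1)\lambda^2\bigr)t.$$
Since $\beta_2=0$ when $m\ge3$, we obtain
$$\xi(p)=0,\qquad \xi_t(p)\ne0,\qquad\text{and}\quad \xi_x(p)=m\lambda\ne0\ \text{ if }m\ge3.\tag{5}$$

Define the following numbers:

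- $n$ is the number of singular points of $B_0$, and $n_3$ is the number of those with $m_p\ge3$;
- $u$ is the number of smooth points of $B_0$ at which $B_0\to C$ ramifies;
- $\ell$ is the number of points at which $B_0$ meets a fibre over $S$ transversally.

The discriminant of $B_0\to C$ has degree $2d_0$. Therefore
$$u+\sum_{p\in\operatorname{Sing}B_0}m_p=2d_0.\tag{6}$$

At each of the $u$ ramification points, $x'$ has a simple zero. So $\xi$ vanishes on the length-two intersection of $B_0$ with the line through that point. Having degree one in $t$, it vanishes on the whole line. It also vanishes on every line contained in $B$. Thus
$$u\le\deg U,\qquad d-d_0\le\deg U.\tag{7}$$

**The case $k=0$.** Here $\Gamma$ is a fibre. By (5), every singular point of $B_0$ lies on $\Gamma$ and has $m_p=2$. Hence $\sum m_p\le B_0\cdot\Gamma=d_0$. Now (6) and (7) give $0<d_0\le u\le\deg U$. By (4) and (7), $g(C)=0$ and $d\le8$. This proves Theorem 3.1 when $k=0$.

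**From now on $k\ge1$.** By (4), $C=\mathbb P^1$ and $\deg U=4-k$. The curve $B_0$ belongs to $|\mathcal O(2,d_0)|$, and $\xi$ is a section of $\mathcal O(1,4)$.

Count the zeros of $\xi=Px'^2$ on the normalization of $B_0$. The smooth points of $B_0$ contribute $\ell+2u$. At a singular point, $x'$ takes the nonzero values $\lambda\pm\sqrt{\beta_2}$ on the branches, so that point contributes $2$. Hence
$$\ell+2u+2n=d_0+8.\tag{8}$$

The divisor $U$ is reduced. Indeed, suppose that $x^2$ divides $\xi$, and centre $t$ at a point of $B_0\cap\{x=0\}$. On a branch of $B_0$ through that point, $\xi/x^2=P(x'/x)^2$ is a unit times $P/t^2$. This has a pole, which is a contradiction.

### 3.2. An auxiliary surface

Let $\rho:\Sigma\to Q$ be the double cover
$$w^2=P\xi$$
in the total space of $\mathcal O(3,2)$. Its branch curve $R$ consists of five fibres, $4-k$ distinct lines, and the smooth curve $\Gamma$, which is transversal to all lines. Thus $R$ has simple singularities and $\Sigma$ has Du Val singularities. We have $K_\Sigma=\rho^*\mathcal O(1,0)$.

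By Lemma 3.2, the formula $w=Px'$ defines a closed embedding of $B_0$ in $\Sigma$. Denote its image by $B^+$. With $H=\rho^*\mathcal O(0,1)$, we have
$$p_a(B^+)=d_0-1,\qquad K_\Sigma\cdot B^+=d_0,\qquad H\cdot B^+=2.$$

**Lemma 3.3.**

(a) *$B^+$ is Cartier at its singular points.*

(b) *The pair $(\Sigma,B^+)$ is lc away from the points with $m_p\ge3$.*

(c) *$(B^+)^2\ge d_0-4+\ell/2$.*

*Proof.* (a) Put $w_0=t\alpha'+\mu y$. Near $p$, the function $\xi$ differs from the second expression in (3) by $\eta\,(y^2-\beta)$, for some holomorphic $\eta$. Hence
$$w_0^2-t\xi=(\mu^2-t\eta)(y^2-\beta).\tag{9}$$
The first factor is a unit. So $b=w-w_0$ is a local equation of $B^+$.

(b) At points with $m_p=2$, apply (a) and (R5).

Let $p$ be a smooth point of $B_0$ other than the $\ell$ transversal points over $S$. Then either $\xi(p)\ne0$, or $P(p)\ne0$ and $x'(p)=0$. In the second case, the tangent line accounts for the whole double zero of $\xi|_{B_0}$, so $p\notin\Gamma$. In both cases $\Sigma$ and $B^+$ are smooth above $p$.

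Now let $p$ be one of the $\ell$ points. If $x'(p)\ne0$, then $(R\cdot B_0)_p=2$. By (R5), the pair $(Q,B_0+\frac12R)$ is lc at $p$. Its log pullback is $(\Sigma,\rho^*B_0)$, so $(\Sigma,B^+)$ is lc above $p$.

If $x'(p)=0$, then $B_0$ is given by $x=ct^2+\cdots$ with $c\ne0$, and $\xi|_{B_0}$ has order $3$. So $R$ has three branches at $p$: the fibre, the line and $\Gamma$. Blow up $p$, with exceptional curve $E$. The double cover $\Sigma_1$ branched along $\widetilde R+E$ is crepant over $\Sigma$. Let $E'$ be the reduced preimage of $E$. The pullback of $\rho^*B_0$ contains $E'$ with coefficient $2$. By symmetry under the covering involution, the pullback of $B^+$ is $\widetilde B^++E'$.

The curve $\widetilde R$ meets $E$ with local multiplicities at most $2$. Applying (R5) to $E+\frac12\widetilde R$ shows that $(\Sigma_1,E')$ is lc. At the point where $\widetilde B^+$ meets $E'$, the surface has equation $w_1^2=tx_1\cdot(\text{unit})$, with $x_1=x/t$. There $\widetilde B^+$ and $E'$ are smooth curves with distinct tangents through an $A_1$ point. Blowing up this point gives a reduced normal crossing log pullback, so the pair is lc.

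(c) The surface $\Sigma$ is singular at each of the $\ell$ points, because both $P$ and $\xi$ vanish there. Resolve these points minimally, and write the pullback of $B^+$ as $\widetilde B+Z$, with $Z\ge0$ exceptional. The strict transform $\widetilde B\cong B^+$ is Cartier, so adjunction gives $\widetilde B^2=d_0-4$.

Over each of the $\ell$ points, $\widetilde B$ meets a $(-2)$-curve $E$. The equation $E\cdot(\widetilde B+Z)=0$ forces the coefficient of $E$ in $Z$ to be at least $1/2$. Hence $(B^+)^2=\widetilde B^2+\widetilde B\cdot Z\ge d_0-4+\ell/2$. ∎

### 3.3. A logarithmic form

Consider
$$\theta=dx-\frac wP\,dt,$$
a rational $1$-form on $\Sigma$ with values in the pullback $\mathcal O(2H)$ of $T_C$. It has three properties.

- It is regular in codimension one. Indeed, at a general point over $S$ we can write $t=\tau^2$, and $w$ is divisible by $\tau$.
- It vanishes along the reduced preimage $V$ of $\mathbb P^1\times U$. Indeed, at a general point of $V$ we can write $x=\tau^2$, and $w$ is divisible by $\tau$.
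- Its pullback to $B^+$ is zero. So dividing $\theta$ by a local equation of $B^+$ gives a form that is logarithmic along $B^+$.

Therefore $\theta$ defines an inclusion
$$\mathcal O(M)\hookrightarrow\Omega^{[1]}_\Sigma(\log B^+),\qquad M=B^++V-2H\equiv B^+-\tfrac k2H.$$
By Lemma 3.3,
$$M^2\ge d_0-4+\ell/2-2k,\qquad M\cdot H=2.\tag{10}$$

To apply (R3), we modify $\Sigma$ at each point $p$ with $m=m_p\ge3$. By (5), $p\notin V$, and $(t,\xi)$ are coordinates on $Q$. So $\Sigma$ has the $A_1$ point $w^2=t\xi$ at $p$. Near $p$, the subsheaf $\mathcal O(M)$ is generated by $\theta/b$, where $b=w-w_0$.

Blow up $p$, obtaining a $(-2)$-curve $E_0$. In the chart $w=tz$, $\xi=tz^2$, the strict transform of $B^+$ meets $E_0$ at $z=\lambda$, and it meets $E_0$ nowhere else. The function $y_1=y/t$ restricts to $(z^2-\lambda^2)/(m\lambda)$ on $E_0$. Hence $(t,y_1)$ are coordinates at that point, and $w+w_0$ is $t$ times a unit there. From (9) and the definition of $\theta$,
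$$b=(\text{unit})\cdot t\,(y_1^2-\beta/t^2),\qquad \theta=y\,\frac{dy}{y}-(\mu y+b)\,\frac{dt}{t}.\tag{11}$$
Both $y$ and $b$ have order one along $E_0$. So $\theta/b$ is logarithmic along $E_0$.

Put $\kappa_p=(m-2)/2$. Make the weighted blow-up for the monomial valuation with $\nu(t)=1$ and $\nu(y_1)=\kappa_p$. Let $E_p$ be the exceptional curve, taken with multiplicity $1$ if $m$ is even and $2$ if $m$ is odd. With this convention, the divisor of a function $\gamma$ contains $\nu(\gamma)E_p$, and $E_p^2=-1/\kappa_p$.

This blow-up is toric in $(t,y_1)$. The strict transform of $B^+$ meets the exceptional curve transversally, at points of its open orbit. So that strict transform and the two reduced exceptional curves form an lc boundary.

We have $\nu(y)=1+\kappa_p$ and $\nu(b)=1+2\kappa_p$. By (11), $\theta/b$ is a combination of $dt/t$ and $dy_1/y_1$ whose coefficients have valuation at least $-\kappa_p$.

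Let $\pi:\Sigma'\to\Sigma$ be the result of these operations at all $n_3$ points. Let $D$ be the reduced sum of the strict transform of $B^+$ and the exceptional curves. Then $\Sigma'$ has quotient singularities, $(\Sigma',D)$ is lc, and
$$\mathcal O(M')\hookrightarrow\Omega^{[1]}_{\Sigma'}(\log D),\qquad M'=\pi^*M-\sum_p\kappa_pE_p.$$
By (R3), $M'$ is not big.

For each $p$, let $\overline E_0=\widetilde E_0+E_p$ be the total transform of $E_0$, and put
$$N_p=\kappa_pE_p+\tfrac14\widetilde E_0=\tfrac14\overline E_0+(\kappa_p-\tfrac14)E_p.$$
Since $\kappa_p\ge1/2$,
$$-N_p^2=\frac18+\frac{(\kappa_p-1/4)^2}{\kappa_p}\le\kappa_p-\frac14.$$

The $\mathbb Q$-divisor $N=\pi^*M-\sum N_p$ satisfies $N\le M'$, so it is not big. It has positive degree on the nef divisor $\pi^*H$. By Riemann–Roch, $N^2\le0$. Using (10), then (6), then (8), we obtain
$$\begin{aligned}
0\ge2N^2&\ge2d_0-8+\ell-4k-\sum_{p\in\operatorname{Sing}B_0}(m_p-2)+\tfrac12n_3\\
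&=\ell+u+2n-8-4k+\tfrac12n_3\\
&=d_0-u-4k+\tfrac12n_3.
\end{aligned}$$
Together with (7), this gives
$$d\le4k+2(4-k)-\tfrac12n_3=2k+8-\tfrac12n_3\le16.$$

Suppose $d=16$. Then $k=4$, $u=n_3=0$ and $d_0=16$. Equation (6) gives $2n=32$, while (8) gives $2n\le24$, a contradiction.

Since $d=2g+2$ is even, $d\le14$ and $g\le6$. This proves Theorem 3.1. ∎

## 4. The case $a>0$

### 4.1. A weighted inequality

At a node $p$ of a fibre, $X^\#$ has local equation $z_1z_2=t^{m_p}$ with $m_p\ge1$. Put $e_f=\sum m_p$ and $r=\sum1/m_p$, summing over all nodes. Noether's formula and (R2) give
$$e_f=12(g-q)-K_f^2=8h+12-12q-a.\tag{12}$$
A connected nodal curve of arithmetic genus $g$ with $c$ components has at most $h+c$ nodes.

Give each component $\Theta$ of the five singular fibres of $X^\#$ a weight $b_\Theta\in\{0,1,\frac12,\frac13,\dots\}$. Put $W=\sum b_\Theta\Theta$. Let $b_p,b_p'$ be the weights of the two branches at a node $p$.

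**Lemma 4.1.** *If $K_f+3F-W$ is nef and big, then*
$$0\le2h-a-K_f\cdot W+\sum_p\frac{b_p^2+b_pb_p'+b_p'^2}{m_p}.$$

*Proof.* Let $D=\sum(1-b_\Theta)\Theta$, so that $K_{X^\#}+D\equiv K_f+3F-W$. At a node, the surface is a quotient of $\mathbb C^2$ by a cyclic group of order $m_p$, and the branches are the images of the axes. Thus the pair is lc, and $p$ has orbifold weight $b_pb_p'/m_p$.

The union of the smooth fibres has Euler characteristic $6h$. The complement of the nodes in $\Theta$ has Euler characteristic $-K_f\cdot\Theta$. Hence
$$e_{\rm orb}=6h-K_f\cdot W+\sum_p\frac{b_pb_p'}{m_p},$$
$$(K_{X^\#}+D)^2=a+16h-2K_f\cdot W-\sum_p\frac{(b_p-b_p')^2}{m_p}.$$
Now apply (R4). ∎

Taking all weights equal to $1/5$ recovers a case of Tan's inequality:
$$25a/3\le r\le e_f.\tag{13}$$

### 4.2. Reduction to two cases

This reduction is known ([CZ], [CMZ], and Zamora's lemma in [LTXZ]). We include the short proof.

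By (12) and (13), $7a\le6h+9-9q$. Since $A$ is nef and big, Kawamata–Viehweg vanishing gives
$$0\le h^0(K_X+A)=1-q+a-h.$$
These inequalities imply $h+16q\le16$. So $q=0$ and **$X$ is rational**.

Assume now that $g\ge7$. The same inequalities give $a\in\{h-1,h\}$, and in particular $a\ge5$.

Successively contract $(-1)$-curves on which $A$ has degree zero, until none remains. We obtain $\sigma:X\to Y$ with $A=\sigma^*A_Y$, where $A_Y$ is nef, big, and positive on all $(-1)$-curves. Since $F=A-K_X$, the fibration comes from a pencil in $|L|$, where $L=A_Y-K_Y$. This pencil has $L^2$ simple base points, possibly infinitely near. Also
$$(K_Y+A_Y)\cdot A_Y=2(a-h).$$

If $K_Y+A_Y$ is nef, then $a=h$, and the Hodge index theorem gives $A_Y=-K_Y$. Otherwise there is an extremal ray on which $K_Y+A_Y$ is negative. It is not spanned by a $(-1)$-curve, and $Y=\mathbb P^2$ would give $a\le4$. Two cases remain.

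- **Scroll case:** $Y=\mathbb F_e$, $A_Y\cdot\Phi=1$ for a fibre $\Phi$ of $Y\to\mathbb P^1$, and $a=h-1$.
- **Del Pezzo case:** $A_Y=-K_Y$, $L=-2K_Y$, and $a=h=K_Y^2\le9$.

In the first case, the general fibre of $f$ is a triple cover of $\mathbb P^1$. In the second, it is canonically embedded by $|-K_Y|$. In neither case is it hyperelliptic.

### 4.3. The scroll case

**Proposition 4.2.** *In the scroll case, $g\le8$.*

*Proof.* The divisor $A_Y$ is ample. Otherwise it has degree zero on the negative section $\Gamma_0$, so $a=e$ and $0\le L\cdot\Gamma_0=2-e$, contradicting $a\ge5$. It follows that $\sigma$ factors through $X^\#$ and contracts no component of a fibre of $X^\#$.

Call such a component a *ruling* if its image is a fibre of $Y\to\mathbb P^1$. Let $v$ be the number of rulings. They are pairwise disjoint. Each is a smooth rational curve of $K_f$-degree one, so it contains exactly three nodes. Each passes through $L\cdot\Phi=3$ of the $L^2=3h+9$ base points. Hence
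$$v\le h+3.$$
Each fibre has at most three other components. So the total number $\delta$ of nodes in the fibres of $X^\#$ satisfies
$$\delta\le5h+15+v.$$

Give weight $0$ to the rulings and weight $1/4$ to all other components. Then
$$K_f+3F-W\equiv K_f+\tfrac74F+\tfrac14\sum_{\text{rulings}}\Theta.$$
This divisor is big. It is nef because each ruling has $K_f\cdot\Theta=1$ and $\Theta^2\ge-3$.

Multiply the inequality of Lemma 4.1 by $16$ and use $m_p\ge1$:
$$0\le16(h+1)-4(10h-v)+3v+3(\delta-3v)\le61-9h+v\le64-8h.$$
If $h\ge8$, equality holds throughout. Then $h=8$, $v=11$, $\delta=66$, and every $m_p$ equals $1$. So $e_f=66$. But (12) gives $e_f=69$, a contradiction. ∎

### 4.4. The del Pezzo case

**Proposition 4.3.** *In the del Pezzo case, if $g\ge9$, then $g=9$ and $f$ is given by (1).*

*Proof.* We have $h\in\{8,9\}$ and $e_f=7h+12$. By (13),
$$\sum_p(m_p-1/m_p)=e_f-r\le12-\tfrac43h<\tfrac32.$$
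So every $m_p$ equals $1$, and the fibres contain no $(-2)$-curves.

A curve on $X$ of $A$-degree zero has negative square and nonpositive $K_X$-degree. It is therefore a $(-1)$-curve and a section of $f$. These curves are disjoint by the Hodge index theorem. Hence $-K_Y$ is ample and the $4h$ base points are distinct. Every member of the pencil is smooth at the base points and is isomorphic to the corresponding fibre.

Let $c$ be the total number of components of the five singular members. Then
$$c\ge e_f-5h=2h+12.$$

**Genus 10.** Here $Y=\mathbb P^2$, the members are sextics, and $c\ge30$. So each singular member consists of six lines, as observed in [CMZ]. Each of the $36$ base points lies on exactly one line of each singular member. Two lines from different members meet in exactly one base point.

Use two of these members to index the base points by rows and columns. Two further members then give orthogonal Latin squares of order $6$. By Tarry's theorem [Ta], no such pair exists.

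**Genus 9.** Here $Y=\mathbb F_0$ or $\mathbb F_1$. Fix a $\mathbb P^1$-bundle structure $\pi:Y\to\mathbb P^1$. Let $v$ be the number of fibres of $\pi$ contained in members of the pencil. Since $L$ has degree $4$ on these fibres, $4v\le32$ and $28\le c\le20+v$.

Thus $v=8$, and these eight fibres contain all the base points. Moreover, the horizontal part of each singular member consists of four sections of $\pi$.

Let $\mathcal V\subset\pi_*\mathcal O(L)$ be the saturation of the rank-two subsheaf generated by the pencil. We claim that $\pi^*\mathcal V\to\mathcal O(L)$ is surjective. This is clear away from the eight fibres. Suppose that the fibre $x=0$ lies in the member $G_0=0$, and let $G_1=0$ be another member. Then $G_0/x$ and $G_1$ are local sections of $\mathcal V$. They have no common zero on that fibre, because $G_0=0$ is smooth at the base points. This proves the claim.

We obtain a finite morphism of degree four over $\mathbb P^1$,
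$$\Psi:Y\to Y'=\mathbb P(\mathcal V).$$
The horizontal part of each member is the pullback of a section of $Y'$.

Suppose $Y=\mathbb F_1$, with negative section $\Gamma_0$. Both surfaces have Picard number two, so $\Psi^*\Psi_*\Gamma_0\equiv4\Gamma_0$. Since $\Gamma_0^2<0$, this is an equality of divisors. So $\Psi$ is totally ramified along $\Gamma_0$.

If the horizontal part of a singular member met $\Gamma_0$, all four of its sections would pass through one point. This is impossible for a nodal curve. So the five singular members meet $\Gamma_0$ only through the eight fibres. This gives $10=5L\cdot\Gamma_0=8$, a contradiction.

Thus $Y=\mathbb P^1\times\mathbb P^1$. Then $Y'$ has no negative curve, so it is also $\mathbb P^1\times\mathbb P^1$. The pullback of a section of square zero has square zero, so it is a sum of curves $z=\text{const}$. Hence $\Psi(x,z)=(x,\psi(z))$ for a map $\psi=\psi_0/\psi_1$ of degree four.

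The equations of the pencil therefore lie in $H^0(\mathcal O(4))\otimes\langle\psi_0,\psi_1\rangle$. Apply the same argument to the other projection. We get a map $\phi=\phi_0/\phi_1$ of degree four such that the equations lie in $\langle\phi_0,\phi_1\rangle\otimes\langle\psi_0,\psi_1\rangle$.

So our pencil is the pullback under $\phi\times\psi$ of a pencil of $(1,1)$-curves without fixed component. Since our base scheme is reduced, that pencil has two distinct base points, and $\phi\times\psi$ is étale over them. Move them to $(0,0)$ and $(\infty,\infty)$. The pencil becomes
$$\phi(x)=t\,\psi(z),$$
and the sets $V_\phi,V_\psi$ of critical values lie in $\mathbb C^*$.

The members $t=0,\infty$ are singular. The singular points of the other members are exactly the pairs consisting of a critical point of $\phi$ and a critical point of $\psi$. These must be nodes, so all critical points are simple. Each map therefore has six critical points and at least three critical values.

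Since $s=5$, the set of ratios $V_\phi/V_\psi$ has three elements. Hence $|V_\phi|=|V_\psi|=3$, and $V_\phi$ is invariant under all ratios of elements of $V_\psi$. It follows that both sets are cosets of the group of cube roots of unity. After rescaling, both equal this group.

Both maps have ramification type $(2,2)$ over each of these three points. Their monodromy is therefore the regular representation of the Klein four-group, and such a cover is unique up to isomorphism. The map $\varphi$ in (1) is such a cover, as we check in §5. Hence $f$ is given by (1). ∎

Theorem 3.1, §4.2, and Propositions 4.2 and 4.3 prove parts 1 and 2 of the Main Theorem, and the uniqueness in part 3.

## 5. Examples

Consider a pencil in $|-2K_Y|$ on a del Pezzo surface $Y$, with finite reduced base scheme and at worst nodal members. Blowing up the base points gives a semistable fibration of genus $K_Y^2+1$. It is relatively minimal, since $K_X$ restricts to the ample class $-K_Y$ on each member.

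**Genus 9.** The map $\varphi$ in (1) is the quotient by the Klein group $\{x\mapsto\pm x^{\pm1}\}$. Its critical points form the pairs $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$. The corresponding values are the three cube roots of unity.

So the pencil (1) has $32$ distinct base points. The members $t=0,\infty$ each consist of eight lines with $16$ nodes. The three members with $t^3=1$ each have $12$ nodes. All other members are smooth. This completes part 3.

**Genera 5 and 3.** Let a subgroup of order $2$ or $4$ of the Klein group act diagonally on $\mathbb P^1\times\mathbb P^1$. It preserves each member of (1). The fixed points of its nontrivial elements are nodes of the member $t=1$. So it acts freely on the smooth members, with quotients of genus $5$ or $3$.

A finite quotient of a nodal curve is nodal. Hence the relatively minimal model of the quotient fibration is semistable, with at most five singular fibres. Its total space is rational, so it is not a product. Being semistable over $\mathbb P^1$, it is therefore not isotrivial. By (R1), it has exactly five singular fibres.

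**Genus 4.** On the Fermat cubic $x_0^3+x_1^3+x_2^3+x_3^3=0$, take the pencil
$$x_0x_1=t\,x_2x_3.$$
It has $12$ distinct base points. Each of the members $t=0,\infty$ consists of two smooth plane cubics meeting transversally.

For $t\ne0,\infty$, the coordinates of a singular point can be scaled so that
$$(x_1,x_0,-tx_3,-tx_2)=(x_0^2,x_1^2,x_2^2,x_3^2).$$
Then $x_0^3=x_1^3\in\{0,1\}$ and $x_2^3=x_3^3\in\{0,-t^3\}$. The cubic equation forces $t^3=1$.

The three members with $t^3=1$ are isomorphic. For $t=1$, parametrize the quadric by $(yz:1:y:z)$. The member becomes $(y^3+1)(z^3+1)=0$, which is a nodal union of six lines. So there are exactly five singular members, all nodal.

Genus $2$ is realized in [T, §4], and genus $6$ by the Wiman–Edge pencil [DFL]. This proves part 5.

## 6. Finiteness

By part 2, it suffices to prove part 4 for a fixed genus $g$.

By part 1, $p_g(X)=q(X)=0$. So $f_*\omega_X$ has no cohomology, and the Hodge bundle is
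$$f_*\omega_{X/\mathbb P^1}\cong\mathcal O(1)^{\oplus g}.\tag{14}$$

**Step 1. Only finitely many curves in $M_g$ are images of five-fibre families.**

By (12) and (14), the corresponding maps $\mathbb P^1\to\overline{\mathcal M}_g$ have bounded degree, so they form a bounded family. After stratification and finite base change, they are parametrized by finitely many smooth connected varieties $T$. For each $T$ there is a stable curve over $\mathbb P^1\times T$ which is singular exactly over a union $\mathcal S$ of five disjoint sections of $\mathbb P^1\times T\to T$.

Suppose that the image of some $\mathbb P^1\times T$ in moduli has dimension at least two. We may replace $T$ by a curve with the same property. By Torelli's theorem, the period map is then generically immersive. Its codifferential extends to a generically surjective map
$$\operatorname{Sym}^2\mathbb E\to\Omega^1_{\mathbb P^1\times T}(\log\mathcal S),$$
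where $\mathbb E$ is the Hodge bundle.

Restrict this map to a general $\mathbb P^1\times\{\tau\}$. By (14), the source is a sum of copies of $\mathcal O(2)$. The target has rank two and degree $3$. Taking second exterior powers gives a nonzero map $\mathcal O(4)\to\mathcal O(3)$, which is impossible. So each $T$ gives a single image curve.

**Step 2. Each image curve $Z$ comes from finitely many families.**

Let $M_g[3]\to\mathcal M_g$ be the fine moduli space of curves with level-three structure. It is a finite étale Galois cover of the stack, with group $G$. Let $Z'$ be the normalization of the reduced preimage of $Z$. It may be disconnected, and $G$ permutes its components transitively.

Let $f$ have image $Z$, and let $C'\to\mathbb P^1\setminus S$ be the induced étale $G$-cover. The classifying map $j:C'\to Z'$ is $G$-equivariant. It is finite and surjective, because the stable fibres over $S$ are singular.

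We claim that $j$ is étale. Otherwise it ramifies at $|G|$ or more points, since $G$ acts freely on $C'$. As $-\chi(C')=3|G|$, the Riemann–Hurwitz formula then gives
$$-\chi(Z')\deg j\le2|G|.$$
Because of the level structure, the universal curve over each component of $Z'$ extends to a semistable fibration. Its singular fibres lie exactly over the punctures. Apply (R1) to these fibrations. The invariant $K_f^2$ of a semistable fibration is multiplied by the degree under base change, so
$$|G|\,K_f^2<2h\,(-\chi(Z'))\deg j\le4h\,|G|.$$
This contradicts $K_f^2=a+4h\ge4h$, and proves the claim.

Thus $C'$ is an étale cover of the fixed hyperbolic curve $Z'$, of degree at most $3|G|$. There are finitely many such covers, and each has a finite automorphism group. So there are finitely many possibilities for $\mathbb P^1\setminus S=C'/G$, up to isomorphism.

For each of them, Arakelov's theorem [A] gives only finitely many non-isotrivial smooth families of genus $g$. This completes the proof of the Main Theorem. ∎
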